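\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{add}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Jacobian rigidity via the universal cover]{Jacobian rigidity for Anosov diffeomorphisms of the 3-torus via the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gogolev and Rodriguez Hertz: near a hyperbolic automorphism of $\T^3$ with non-real eigenvalues, Jacobian periodic data determine the smooth conjugacy class unless the SRB measure has maximal entropy. The proof uses a single function, a solution of the cohomological equation on $\R^3$. The theorem was stated for $C^r$ maps with $r\ge 2$, and we show that in this generality it is false. There are counterexamples for $2\le r<5/2$, and the asserted Lipschitz regularity fails for $r=4,7,10,\dots$. We prove the asserted conclusion for every other $r>5/2$, in a neighborhood that may depend on $r$. The case $r=5/2$ is left open.
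\end{abstract}
\maketitle

\section{Introduction}

For an Anosov diffeomorphism $f$ with invariant splitting $E^s\oplus E^u$, let $J^sf$ and $J^uf$ be the absolute values of the Jacobians of $Df$ on the two bundles. Two diffeomorphisms $f_1,f_2$ that are $C^1$ close to a hyperbolic toral automorphism $L$ satisfy $h\circ f_1=f_2\circ h$ for a unique homeomorphism $h$ near the identity. They have \emph{matching Jacobian periodic data} if
$$
J^sf_1^n(x)=J^sf_2^n(h(x))\quad\text{and}\quad J^uf_1^n(x)=J^uf_2^n(h(x))\qquad\text{whenever } f_1^n(x)=x.
$$

On $\T^2$ this condition makes $h$ smooth, by work of de la Llave, Marco and Moriy\'on~\cite{MM,dlL}. On $\T^3$ the earlier results~\cite{GG,KS} required the full return differentials to match. Gogolev and Rodriguez Hertz~\cite{GRH} discovered that Jacobians are usually enough when $L$ has non-real eigenvalues. Their Theorem~1.1 asserts that for $C^r$ maps near $L$, $r\ge2$, with matching Jacobian periodic data, either the maps are $C^{r_*}$ conjugate or the SRB measure of $f_1$ is its measure of maximal entropy. Here $r_*=r$ for non-integer $r$, and $r_*=(r-1)+Lip$ for integer $r$. (We quote the arXiv version throughout.) Marshall Reber and Pavez-Molina~\cite{MP} have since studied the second alternative under matching of full periodic data, relying on~\cite{GRH} for the first.

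We keep the guiding idea of~\cite{GRH}, which is to find differentiable \emph{matching functions} $\rho^1=\rho^2\circ h$ and solve for $h$. We obtain them more simply. On $\R^3$ the equation $\phi-\mathrm{const}=V-V\circ f$ has a $C^{1+\alpha}$ solution for every sufficiently regular potential $\phi$ on $\T^3$. The differences $V(x+m)-V(x)$, $m\in\Z^3$, are matching functions. Either they all vanish and $V$ descends to the torus, or they provide coordinates on every unstable leaf. The same construction handles the stable leaves. We need no $us$-loops or induction on their legs, no $C^2$ holonomies, and no conditional measures. The bootstrap becomes a single inequality.

\subsection{Results in dimension 3}

\begin{theorem}\label{thm_main}
Let $L$ be a hyperbolic automorphism of $\T^3$ with non-real eigenvalues, and let $r_0>5/2$. Then $L$ has a $C^1$ neighborhood $\cU$ with the following property for all non-integer $r\ge r_0$. If $f_1,f_2\in\cU$ are $C^r$ and have matching Jacobian periodic data, then either $h$ is a $C^r$ diffeomorphism, or the SRB measure is the measure of maximal entropy both for $f_1$ and for $f_1^{-1}$.
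\end{theorem}

In the first alternative, $C^\infty$ maps are therefore $C^\infty$ conjugate. For an integer $r\ge3$ the conjugacy is $C^{r-\eps}$ for all $\eps>0$, and this can often be improved.

\begin{add}\label{add}
Let $r\ge3$ be an integer with $r\not\equiv1\pmod 3$. For $C^r$ maps in a neighborhood of $L$ that depends on $r$, the first alternative gives $h\in C^{(r-1)+Lip}$.
\end{add}

Call $\phi$ an \emph{almost coboundary} over $f$ if $\phi=u-u\circ f+\mathrm{const}$ with $u$ continuous on $\T^3$. Write $(f_1,\phi_1)\sim(f_2,\phi_2)$ if $\phi_1-\phi_2\circ h=u-u\circ f_1$ with such a $u$. We deduce Theorem~\ref{thm_main} from the next statement, which is~\cite[Theorem 1.2]{GRH} and which we also reprove.

\begin{theorem}\label{thm_tech}
Suppose that the non-real eigenvalues of $L$ are expanding, and let $\kappa\in(\frac12,1)$. Then $L$ has a $C^1$ neighborhood $\cU$ with the following property. Let $f_1,f_2\in\cU$ be $C^r$, $r\ge2+\kappa$, and let $\phi_1,\phi_2\in C^{1+\kappa}(\T^3)$ satisfy $(f_1,\phi_1)\sim(f_2,\phi_2)$. Then $\phi_1$ is an almost coboundary or $h$ is uniformly $C^r$ along unstable leaves.
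\end{theorem}

\subsection{Counterexamples}
We do not prove~\cite[Theorem 1.1]{GRH} for all $r\ge2$, because it fails for some of these values.

\begin{theorem}\label{thm_ex}
Suppose that $\det L=1$ and that $L$ has expanding non-real eigenvalues, as does the companion matrix of $x^3+x-1$. Let $r\in[2,\frac52)$ or $r\in\{4,7,10,\dots\}$. Every $C^1$ neighborhood of $L$ contains $C^r$ diffeomorphisms $f,g$ with matching Jacobian periodic data, whose SRB measures do not have maximal entropy, and which are not $C^{r_*}$ conjugate. For $r<\frac52$ they are not even $C^1$ conjugate.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The statement of~\cite{GRH} is thus proved or disproved here for each fixed $r\neq\frac52$. We do not settle $r=\frac52$. We also do not show that the neighborhood can be chosen independently of $r_0$ in Theorem~\ref{thm_main}, or of $r$ in Addendum~\ref{add}.
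\item The examples correspond to two steps of~\cite{GRH}. Lemma~2.7 there takes the stable holonomies of a $C^2$ map to be $C^2$, while the section theorem gives only $E^s\in C^1$ for such a map. Also, Journ\'e's lemma is used there to reach a Lipschitz class, while it applies to H\"older exponents strictly between $0$ and $1$. Neither point affects $C^\infty$ maps.
\item Several ingredients are borrowed. The series for $V$ combines the Sinai--Bowen reduction of a potential~\cite{B} with a sum along backward orbits. It is a Katok--Kononenko functional~\cite{KK} along a path with two legs. Solutions on a covering space appear, under vanishing or integrability hypotheses, in~\cite[Proposition 2.4]{GRH} and in~\cite{LS}. Our convergence estimate, rank argument and use of linearization adapt Sections~2.3, 4 and~5 of~\cite{GRH}. Proposition~\ref{prop_stable} is de la Llave's result~\cite{dlL}, with a direct proof. The examples with $r<\frac52$ realize prescribed Jacobians, as Cawley~\cite{C} did on $\T^2$ by another method.
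\end{enumerate}
\end{remarks}

\subsection{Organization}
Section~\ref{sec_prelim} states the classical results we use and constructs $V$. Section~\ref{sec_proof} proves Theorems~\ref{thm_main} and~\ref{thm_tech}. These two sections contain the whole rigidity proof. Section~\ref{sec_add} proves the Addendum, and Section~\ref{sec_ex} constructs the examples.

\section{Preliminaries}\label{sec_prelim}

Theorem~\ref{thm_main} and the Addendum are unchanged when all maps are inverted, so we assume that $\dim E^s=1$. Choose linear coordinates $\R^3=\C\times\R$ in which
$$
L(z,t)=(\lambda z,\nu t),\qquad \lambda\notin\R,\quad |\lambda|>1,\quad |\nu|=|\lambda|^{-2}.
$$
We use the Euclidean metric of these coordinates and still denote the lattice by $\Z^3$. A map is \emph{uniformly $C^r$} along a foliation if its restrictions to local leaves have uniformly bounded $C^r$ norms.

\subsection{The neighborhood and the stable foliation}\label{sec_nbhd}
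Given $\kappa\in(\frac12,1)$, fix $\alpha\in(0,\kappa)$ with $2\alpha<(2\kappa-1)(\kappa-\alpha)$. Take $1<\lambda_-<|\lambda|<\lambda_+$ and $1<\mu_-<|\lambda|^2<\mu_+$ so close to $|\lambda|$ and $|\lambda|^2$ that
\begin{equation}\label{eq_rates}
(\lambda_+\mu_-^{-\kappa})^{\kappa-\alpha}\lambda_+^{2\alpha}<1,\qquad
\lambda_+<\lambda_-^{1+\alpha},\qquad \mu_+<\mu_-^{1+\alpha},\qquad \lambda_+^2<\lambda_-\mu_-.
\end{equation}
Choose $\cU$ so that each $f\in\cU$ is Anosov, is conjugate to $L$ by a homeomorphism near the identity, and satisfies
$$
\|Df\|\le\lambda_+,\qquad \|Df^{-1}|_{E^u}\|\le\lambda_-^{-1},\qquad \mu_+^{-1}\le J^sf\le\mu_-^{-1}.
$$
We also require that the fixed point $p$ of $f$ near $0$ have non-real unstable eigenvalues.

Lifts to $\R^3$ that are close to $L$ or to the identity keep their names. Thus $f(x+m)=f(x)+Lm$ and $h(x+m)=h(x)+m$ for $m\in\Z^3$, and $h(p_1)=p_2$ for the fixed points of $f_1,f_2$. The conjugacy with $L$ shows that every stable leaf is dense in $\T^3$, and that in $\R^3$ every stable leaf meets $W^u(p)$ exactly once.

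Now let $f\in\cU$ be $C^{2+\kappa}$. Since $\lambda_+^{1+\kappa}<\lambda_-\mu_-$, the $C^r$ section theorem~\cite{HPS} shows that $E^s$ is $C^{1+\kappa}$. Let $X$ be a unit vector field spanning $E^s$, with flow $X_\sigma$. The map $(y,\sigma)\mapsto X_\sigma(y)$ from $W^u(p)\times\R$ to $\R^3$ is a bijective local diffeomorphism of class $C^{1+\kappa}$. Denote its inverse by $(\pi,\tau)$. The stable projection $\pi\colon\R^3\to W^u(p)$ is then $C^{1+\kappa}$ and commutes with $f$.

\subsection{Classical results}\label{sec_tools}
Let $f\in\cU$ be $C^r$, $r\ge2$.

\emph{Livshits theorem}~\cite{L}. A H\"older function with zero sum over every periodic orbit equals $u-u\circ f$ for some H\"older function $u$.

\emph{Equilibrium states}~\cite{B}. The function $-\log J^uf$ has pressure zero. Its equilibrium state, the SRB measure, has maximal entropy if and only if $\log J^uf$ is an almost coboundary.

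\emph{Non-stationary linearization} (\cite{GK,S}; in this regularity, \cite[Theorem 4.6 and Corollary 4.8]{K}). Let $W$ be the stable or unstable foliation and $E=TW$. Because $\lambda_+<\lambda_-^2$ and $\mu_+<\mu_-^2$, there are $C^r$ diffeomorphisms $\cH_x\colon E(x)\to W(x)$ with
$$
\cH_x(0)=x,\qquad D\cH_x(0)=\mathrm{id},\qquad f\circ\cH_x=\cH_{f(x)}\circ Df|_{E(x)}.
$$
These maps and their inverses are uniformly $C^r$ on balls of fixed radius about $0$ and $x$.

\emph{Journ\'e's lemma}~\cite{J}. Let $r>1$ be a non-integer. A function that is uniformly $C^r$ along two transverse continuous foliations with uniformly $C^r$ leaves is $C^r$.

\subsection{The cohomological equation on the universal cover}

\begin{lemma}\label{lem_V}
Let $f\in\cU$ be $C^{2+\kappa}$ and let $\phi\in C^{1+\kappa}(\T^3)$. There is a locally $C^{1+\alpha}$ function $V\colon\R^3\to\R$ such that
\begin{gather}
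V-V\circ f=\phi-\phi(p),\label{eq_coh}\\
V(x)-V(y)=\sum_{n\ge0}\big(\phi(f^nx)-\phi(f^ny)\big)\qquad\text{for } y\in W^s(x).\label{eq_stable}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $\phi(p)=0$. Put
$$
V=\sum_{n\ge0}T_n-\sum_{n\ge1}\phi\circ f^{-n}\circ\pi,\qquad T_n=\phi\circ f^n-\phi\circ f^n\circ\pi .
$$
Once the series converge, \eqref{eq_coh} follows by telescoping, and \eqref{eq_stable} follows from $\pi(x)=\pi(y)$. We prove convergence in $C^{1+\alpha}$ on an arbitrary ball. For the second series this holds because $f^{-n}\to p$ exponentially fast in $C^2$ on compact subsets of $W^u(p)$.

For the first series write $Df\,X=a\cdot X\circ f$, where $a$ is $C^1$ and $|a|\le\mu_-^{-1}$. The field
$$
Df^nX=\Big(\prod_{j<n}a\circ f^j\Big)X\circ f^n
$$
is $O(\mu_-^{-n})$, and its derivative is $O(\mu_-^{-n}\lambda_+^n)$. The same two bounds hold on our ball for
$$
\Delta_n(x)=f^n(x)-f^n(\pi x)=\int_0^{\tau(x)}(Df^nX)(X_\sigma(\pi x))\,d\sigma .
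$$
Since $d\phi$ is $\kappa$-H\"older, the identity
$$
dT_n=\big(d\phi\circ f^n-d\phi\circ f^n\circ\pi\big)Df^n+(d\phi\circ f^n\circ\pi)\,D\Delta_n
$$
gives $\|T_n\|_{C^1}\le C(\lambda_+\mu_-^{-\kappa})^n$. The chain rule gives $\|D^2f^n\|\le C\lambda_+^{2n}$, and hence $\|T_n\|_{C^{1+\kappa}}\le C\lambda_+^{2n}$. By interpolation,
$$
\|T_n\|_{C^{1+\alpha}}\le C\big((\lambda_+\mu_-^{-\kappa})^{\kappa-\alpha}\lambda_+^{2\alpha}\big)^{n/\kappa},
$$
which is summable by~\eqref{eq_rates}.
\end{proof}

For $m\in\Z^3$ define
$$
\rho_m(x)=V(x+m)-V(x).
$$
By~\eqref{eq_stable} and the periodicity of $\phi$, each $\rho_m$ is constant on stable leaves. The definition and~\eqref{eq_coh} give
\begin{equation}\label{eq_rho}
\rho_m(x+k)=\rho_{m+k}(x)-\rho_k(x),\qquad \rho_{Lm}\circ f=\rho_m\qquad(m,k\in\Z^3).
\end{equation}

\section{Proof of rigidity}\label{sec_proof}

\subsection{Theorem~\ref{thm_tech} implies Theorem~\ref{thm_main}}
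Choose $\kappa$ with $2+\kappa\le r_0$. Since $E^s$ is $C^{1+\kappa}$, so are the potentials
$$
\phi_i^s=\log J^sf_i,\qquad \phi_i^u=\log|\det Df_i|-\phi_i^s .
$$
The second has the same periodic sums as $\log J^uf_i$. By the Livshits theorem, $(f_1,\phi_1^s)\sim(f_2,\phi_2^s)$ and $(f_1,\phi_1^u)\sim(f_2,\phi_2^u)$.

If $\phi^s_1$ and $\phi^u_1$ are both almost coboundaries, the second alternative of Theorem~\ref{thm_main} holds. Otherwise $h$ is uniformly $C^r$ along unstable leaves, by Theorem~\ref{thm_tech}. It is uniformly $C^r$ along stable leaves by Proposition~\ref{prop_stable} below. Journ\'e's lemma gives $h\in C^r$, and the same argument applies to $h^{-1}$.\qed

\subsection{Matching functions and their rank}
Let $f_i,\phi_i$ be as in Theorem~\ref{thm_tech}, and let $V_i,\rho^i_m$ be the functions constructed from them.

\begin{lemma}\label{lem_match}
We have $\phi_1(p_1)=\phi_2(p_2)$, and $\rho^1_m=\rho^2_m\circ h$ for all $m\in\Z^3$.
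\end{lemma}

\begin{proof}
Write $\phi_1-\phi_2\circ h=u-u\circ f_1$. Evaluating at $p_1$ gives the first claim. By~\eqref{eq_coh}, the continuous function $w=V_1-V_2\circ h-u$ is $f_1$-invariant. Telescoping shows that $u$ satisfies~\eqref{eq_stable} for the potential $\phi_1-\phi_2\circ h$, so $w$ is constant on stable leaves. Hence
$$
w(x)=w(f_1^{-n}\pi_1x)\to w(p_1).
$$
Thus $w$ is constant and $V_1-V_2\circ h$ is $\Z^3$-periodic. This is the second claim.
\end{proof}

Let $\cS(x)$ be the span of the covectors $d\rho^2_m(x)$, $m\in\Z^3$. It lies in the two-dimensional annihilator of $E^s_{f_2}(x)$.

\begin{lemma}\label{lem_rank}
Either $\dim\cS\equiv0$ or $\dim\cS\equiv2$.
\end{lemma}

\begin{proof}
Each set $\{\dim\cS\ge j\}$ is open. It is $\Z^3$-invariant by~\eqref{eq_rho}. It is invariant under the stable flow of $f_2$, because that flow is $C^1$ and preserves every $\rho^2_m$. Stable leaves are dense in $\T^3$, so the set is empty or all of $\R^3$. Hence $\dim\cS$ is constant.

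By~\eqref{eq_rho}, $\cS(p_2)$ is invariant under the transpose of $Df_2(p_2)$. This map has no real eigenvalue on the annihilator of $E^s_{f_2}(p_2)$, so $\dim\cS(p_2)\ne1$.
\end{proof}

\subsection{Case I: rank zero}
All $\rho^2_m$ are constant, and hence so are all $\rho^1_m$. By~\eqref{eq_rho}, the map $m\mapsto\rho^1_m$ is a homomorphism $\Z^3\to\R$ that vanishes on the finite index subgroup $(L-I)\Z^3$. It is therefore zero. So $V_1$ descends to $\T^3$, and $\phi_1$ is an almost coboundary by~\eqref{eq_coh}.

\subsection{Case II: rank two}
Given $x\in\R^3$, choose $m,k$ such that $d\rho_m^2$ and $d\rho_k^2$ are independent at $h(x)$. Put $P_i=(\rho^i_m,\rho^i_k)$. The differential of $P_2$ at $h(x)$ has kernel $E^s_{f_2}$, so it is invertible on $E^u_{f_2}$. The restrictions of $P_2$ to the unstable plaques of a small foliation box around $h(x)$ therefore have uniformly $C^{1+\alpha}$ inverses. On each unstable plaque near $x$, Lemma~\ref{lem_match} gives
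$$
h=(P_2|_{\text{plaque}})^{-1}\circ P_1 .
$$
By compactness of $\T^3$, the map $h$ is uniformly $C^{1+\alpha}$ along unstable leaves. The next lemma completes the proof of Theorem~\ref{thm_tech}.

\subsection{The bootstrap}

\begin{lemma}\label{lem_boot}
Let $h$ be any conjugacy between $C^r$ maps $f_1,f_2\in\cU$, $r\ge2$. If $h$ is uniformly $C^{1+\alpha}$ along the unstable foliation, then it is uniformly $C^r$ along it. The same holds for the stable foliation.
\end{lemma}

\begin{proof}
Let $A_x$ be the derivative of $h$ along $W^u(x)$ at $x$, and put
$$
G_x=(\cH^2_{h(x)})^{-1}\circ h\circ\cH^1_x-A_x .
$$
Then $|G_x(v)|\le C|v|^{1+\alpha}$ for small $v$, uniformly in $x$. The conjugacy equation gives $G_x=Df_2^n\circ G_{f_1^{-n}x}\circ Df_1^{-n}$. So for any $v$ and large $n$,
$$
|G_x(v)|\le C\lambda_+^n\big(\lambda_-^{-n}|v|\big)^{1+\alpha},
$$
which tends to $0$ by~\eqref{eq_rates}. Thus $h=\cH^2_{h(x)}\circ A_x\circ(\cH^1_x)^{-1}$ on $W^u(x)$, with $A_x$ uniformly bounded. For the stable foliation, use $f_i^{-1}$ and $\mu_\pm$.
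\end{proof}

\subsection{The stable leaves}

\begin{proposition}\label{prop_stable}
Let $f_1,f_2\in\cU$ be $C^r$, $r\ge2+\kappa$, and let $\phi_i=\log J^sf_i$. If $(f_1,\phi_1)\sim(f_2,\phi_2)$, then $h$ is uniformly $C^r$ along stable leaves.
\end{proposition}

\begin{proof}
For a compact non-degenerate stable arc $I\subset\R^3$ of $f_i$, put $\omega_i(I)=\int_Ie^{V_i}\,ds$, where $ds$ is arc length. By~\eqref{eq_coh}, and since $\rho^i_m$ is constant on $I$,
$$
\omega_i(f_iI)=e^{\phi_i(p_i)}\omega_i(I),\qquad \omega_i(I+m)=e^{\rho^i_m(I)}\omega_i(I).
$$
By Lemma~\ref{lem_match}, the continuous function $q(I)=\omega_2(hI)/\omega_1(I)$ is invariant under $f_1$ and $\Z^3$. Every arc has an iterate whose length lies in $[1,\mu_+]$, and such arcs form a compact family modulo $\Z^3$. So $q$ attains its maximum $q_0$ on some arc $I$.

For any subdivision of $I$, the value $q(I)$ is a weighted mean of the values on the pieces. Hence $q=q_0$ on all subarcs of $I$, and so on all subarcs of $f_1^{-n}I$. The lengths of $f_1^{-n}I$ tend to infinity. If their midpoints accumulate at $x\in\T^3$, then $q=q_0$ on all arcs of $W^s(x)$. This leaf is dense, so $q\equiv q_0$.

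It follows that $h$ is $C^1$ along stable leaves, with derivative $q_0e^{V_1-V_2\circ h}$ with respect to arc length. As the $V_i$ are $C^1$, the map $h$ is uniformly $C^2$ along these leaves. Now apply Lemma~\ref{lem_boot}.
\end{proof}

\section{Proof of Addendum~\ref{add}}\label{sec_add}

We know that $w=D^{r-1}h$ is $C^{1-\eps}$ for all $\eps>0$. Differentiating $h\circ f_1=f_2\circ h$ a total of $r-1$ times gives $w\circ f_1=Aw+b$, where $A$ and $b$ are Lipschitz. The operator $A$ is uniformly close to
$$
A_0\colon S\mapsto L\,S(L^{-1}\cdot,\dots,L^{-1}\cdot).
$$
The eigenvalues of $L$ have moduli $|\lambda|^1$ and $|\lambda|^{-2}$, and both exponents are $1$ modulo $3$. So the eigenvalues of $A_0$ have moduli $|\lambda|^j$ with $j\equiv2-r\pmod3$.

Take $x\ne y$ on one unstable or stable leaf, and let $\sigma=|\lambda|$ or $\sigma=|\lambda|^{-2}$ accordingly. For $n\in\Z$ let $d_n$ be the leaf distance between $f_1^nx$ and $f_1^ny$, and put
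$$
e_n=\frac{w(f_1^nx)-w(f_1^ny)}{d_n},\qquad B=\sigma^{-1}A_0 .
$$
The ratio $d_{n+1}/d_n$ is close to $\sigma$. Hence $|e_{n+1}-Be_n|\le\eta|e_n|+C$, where $\eta$ is small if $\cU$ is small.

The operator $B$ is diagonalizable over $\C$. Its eigenvalues have moduli $|\lambda|^j$ with $j\equiv1-r\not\equiv0\pmod 3$, so it is hyperbolic. Use the maximum of adapted norms on its contracting and expanding subspaces. Estimate the contracting part of $e_n$ from $e_{n-1}$, and the expanding part from $e_{n+1}$. This gives
$$
|e_n|\le\theta\max\{|e_{n-1}|,|e_n|,|e_{n+1}|\}+C,\qquad\theta=|\lambda|^{-1}+\eta<1 .
$$
Iterating, we get $|e_0|\le\theta^k\max_{|n|\le k}|e_n|+C/(1-\theta)$. Since $|e_n|\le C_\eps d_n^{-\eps}$ for every $\eps$, the first term tends to $0$ as $k\to\infty$. Thus $w$ is uniformly Lipschitz along both foliations. By local product structure it is Lipschitz.\qed

\section{Proof of Theorem~\ref{thm_ex}}\label{sec_ex}

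\subsection{The setting}
For $Y\colon\T^3\to\C$ put
$$
f_Y(z,t)=\big(\lambda(z+Y(z,t)),\,\nu t\big).
$$
When $Y$ is $C^1$ small, the unstable leaves of $f_Y$ are the horizontal planes, and $f_Y$ has the stable Jacobian periodic data of $L$. Moreover,
$$
\log J^uf_Y=\log|\lambda|^2+\dv Y+Q(Y),
$$
where $\dv Y=\operatorname{tr}D_zY$ and $Q(Y)=\log\det(I+D_zY)-\dv Y$.

Let $q$ be a periodic point of $L$ that is not fixed. Take a smooth $Z\colon\T^3\to\C$ with $Z(q)=0$ and $D_zZ(q)=I$, vanishing near the rest of the orbit of $q$ and near all fixed points of $L$. For small $\delta>0$ put
$$
g=f_{\delta Z},\qquad\psi=\log J^ug-\log|\lambda|^2 .
$$
Then $g=L$ near every fixed point of $g$. Also $\psi(0)=0$, while $\psi$ has positive sum over the orbit of $q$. So the SRB measure of $g$ does not have maximal entropy. The same is true for any $f$ whose Jacobian periodic data match those of $g$.

\subsection{The case $r=3a+1$, $a\ge1$}
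This example exploits a resonance. Since $\nu|\lambda|^2=1$, the polynomial map $P(z,t)=(t^a|z|^{2a}z,0)$, homogeneous of degree $r$, commutes with $L$. Let $\ell(x)=\log\log(1/|x|)$, and let $\chi$ be a cutoff equal to $1$ near $0$ and with small support. For small $\eps>0$ put
$$
k=\mathrm{id}+\eps\chi\ell P,\qquad f=k\circ g\circ k^{-1}.
$$
The diffeomorphism $k$ is $C^{r-1}$, is smooth off $0$, and satisfies $D^rk^{\pm1}=O(\ell)$ near $0$. It is not $C^{(r-1)+Lip}$. Indeed, its Taylor polynomial of degree $r-1$ at $0$ is the identity, but $k(x)-x$ is not $O(|x|^r)$.

Near $0$ we have $f=L+R\circ k^{-1}$, where $R=\eps(\ell\circ L-\ell)\,LP$. For all $j\ge0$ we have $D^j(\ell\circ L-\ell)=o(|x|^{-j})$, and so $D^jR=o(|x|^{r-j})$. In $D^r(R\circ k^{-1})$ the only unbounded factor is $D^rk^{-1}$, and it is multiplied by $DR=o(|x|^{r-1})$. Hence $D^r(R\circ k^{-1})\to0$ at $0$, and $f$ is $C^r$. It is $C^1$ close to $L$, and its Jacobian periodic data match those of $g$.

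Suppose that $f=H\circ g\circ H^{-1}$ for a $C^{(r-1)+Lip}$ diffeomorphism $H$. Then $H^{-1}\circ k$ is a $C^2$ diffeomorphism commuting with $g$. It is $C^\infty$ by Lemma~\ref{lem_boot} and Journ\'e's lemma. This makes $k$ of class $C^{(r-1)+Lip}$, a contradiction.

\subsection{The case $r<5/2$: two lemmas}
We may assume that $r>2$. Let $\beta=r-1\in(1,\frac32)$, and choose $1<\lambda_-<|\lambda|<\lambda_+$ anew so that $\lambda_+^{2\beta/3}<\lambda_-$. Below, $f=f_Y$ and $h\circ f=g\circ h$. The numbers $\delta$ and $\|Y\|_{C^r}$ are sufficiently small, and the constants $C$ depend on neither. Write $\phi\approx\phi'$ if $\phi-\phi'$ has the same average over all periodic orbits of $f$.

The first lemma explains the threshold $5/2$.

\begin{lemma}\label{lem_A}
There is $\tilde\psi\approx\psi\circ h$ with $\|\tilde\psi\|_{C^\beta}\le C\delta$.
\end{lemma}

\begin{proof}
The maps $h_n=g^{-n}\circ f^n$ preserve each horizontal plane, and $g^{-1}$ contracts horizontal distances. So the $h_n$ converge uniformly, and their limit is $h$. Thus
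$$
\psi\circ h=\psi+\sum_{n\ge0}\sigma_n,\qquad\sigma_n=\psi\circ h_{n+1}-\psi\circ h_n .
$$
Write
$$
f^n(z,t)=(\zeta_n,\nu^nt),\quad g^{-1}(w,t)=(G(w,t),\nu^{-1}t),\quad g^{-1}f(w,t)=(w+\eta(w,t),t).
$$
Here $G(w,t)-w/\lambda$ is $O(\delta)$ in $C^3$, and $\|\eta\|_{C^2}\le1$.

The functions $\Psi_n(w,t)=\psi(g^{-n}(w,\nu^nt))$ satisfy $\Psi_n(w,t)=\Psi_{n-1}(G(w,\nu^nt),t)$. The inner map differs by $O(\delta)$ in $C^3$ from the linear map $(w/\lambda,t)$, which has norm one. The chain rule therefore gives
$$
\|D_w\Psi_n\|_{C^2}\le(|\lambda|^{-1}+C\delta)\|D_w\Psi_{n-1}\|_{C^2},
$$
and so $\|D_w\Psi_n\|_{C^2}\le C\delta\lambda_-^{-n}$. Now $\sigma_n(z,t)=R_n(\zeta_n,t)$, where
$$
R_n(w,t)=\Psi_n\big(w+\eta(w,\nu^nt),t\big)-\Psi_n(w,t).
$$
Writing this difference as an integral of $D_w\Psi_n$, we get $\|R_n\|_{C^2}\le C\delta\lambda_-^{-n}$.

Put $m=\lfloor n/3\rfloor$ and $\tilde\sigma_n=\sigma_n\circ f^{-m}=R_n(\zeta_{n-m},\nu^{-m}t)$. The map $(\zeta_{n-m},\nu^{-m}t)$ has first derivative $O(\lambda_+^{2n/3})$ and second derivative $O(\lambda_+^{4n/3})$. Interpolation between $C^0$ and $C^2$ gives
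$$
\|\tilde\sigma_n\|_{C^\beta}\le C\delta\,\lambda_-^{-n}\lambda_+^{2\beta n/3},
$$
which is summable. Since $\tilde\sigma_n$ and $\sigma_n$ have equal periodic sums, $\tilde\psi=\psi+\sum\tilde\sigma_n$ is the required function.
\end{proof}

\begin{lemma}\label{lem_B}
For every $\phi\in C^\beta(\T^3)$ there is $Y'\colon\T^3\to\C$ with $\dv Y'\approx\phi$ and $\|Y'\|_{C^r}\le C\|\phi\|_{C^\beta}$.
\end{lemma}

\begin{proof}
Let $u=\phi\circ f^N$, and let $v$ be the mean-zero solution of $\Delta v=u-\int u$ on the flat torus. Then
$$
\phi\approx u\approx\dv\nabla_zv+\partial_t^2v .
$$
The Schauder estimates for $v$ and for $\partial_tv$ give
$$
\|\nabla_zv\|_{C^r}\le C_N\|\phi\|_{C^\beta},\qquad\|\partial_t^2v\|_{C^\beta}\le C\|\partial_tu\|_{C^{\beta-1}},
$$
where the second constant is independent of $N$. If $Y$ is small enough in terms of $N$, then $\|Df^N\|\le2|\lambda|^N$ and $\|\partial_tf^N\|_{C^{\beta-1}}\le2|\lambda|^{-2N}$. As $\partial_tu=(d\phi\circ f^N)\,\partial_tf^N$, we obtain
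$$
\|\partial_t^2v\|_{C^\beta}\le C|\lambda|^{-N}\|\phi\|_{C^\beta}.
$$
Fix $N$ so that the right side is at most $\frac12\|\phi\|_{C^\beta}$. Repeat the construction with $\partial_t^2v$ in place of $\phi$, and so on. The sum of the resulting fields $\nabla_zv$ is $Y'$.
\end{proof}

\subsection{The case $r<5/2$: a fixed point argument}
Let $\cK$ be the set of $Y$ such that $\|Y\|_{C^r}\le M\delta$, $Y(0)=0$, and $D_zY(0)$ is multiplication by a complex number with imaginary part $\delta$. For large $M$ this set is non-empty, convex and compact in $C^1$. For $Y\in\cK$, with $f=f_Y$ and $h=h_Y$, define
$$
\Phi(Y)=\{Y'\in\cK:\ \dv Y'+Q(Y)\approx\psi\circ h\}.
$$
These sets are convex. The graph of $\Phi$ is closed in the $C^1$ topology, because each periodic orbit of $f_Y$ depends continuously on $Y$ while its image under $h_Y$ stays fixed.

We check that $\Phi(Y)$ is non-empty. Since $\|Q(Y)\|_{C^\beta}\le CM^2\delta^2$, Lemmas~\ref{lem_A} and~\ref{lem_B} give $Y'$ with $\dv Y'\approx\tilde\psi-Q(Y)$ and
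$$
\|Y'\|_{C^r}\le C(\delta+M^2\delta^2).
$$
Add to $Y'$ a divergence-free field $i\nabla_z\xi$, where $\xi$ is a real quadratic polynomial in $\operatorname{Re}z,\operatorname{Im}z$ times a fixed cutoff at $0$. This lets us prescribe $Y'(0)$ and the traceless part of $D_zY'(0)$. So we can meet the conditions at $0$ while keeping a bound of the same form. Taking $M$ large and then $\delta$ small gives $Y'\in\Phi(Y)$.

The Kakutani--Fan theorem~\cite{F} says that a correspondence with closed graph and non-empty convex values, from a compact convex subset of a Banach space to itself, has a fixed point. So there is $Y\in\Phi(Y)$. For $f=f_Y$, the Livshits theorem shows that $\log J^uf-\log J^ug\circ h$ is cohomologous to a constant. This constant is zero, because $-\log J^uf$ and $-\log J^ug$ both have pressure zero. Hence $f$ and $g$ have matching Jacobian periodic data.

Finally, $Df(0)$ has an eigenvalue $\lambda(1+c+i\delta)$ with $c$ real and small. It is close to $\lambda$ and different from $\lambda$. At every fixed point of $g$ the eigenvalues are $\lambda,\bar\lambda,\nu$. Therefore $f$ and $g$ are not $C^1$ conjugate.\qed

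\end{document}
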